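\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\id{\mathbf 1}
\newcommand\cro[1]{\langle #1\rangle}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\B{{\mathcal B}}
\newcommand\ff{{\mathbb F}}
\renewcommand\gg{{\mathbb G}}
\renewcommand\P{{\mathbb P}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\Hp{({\mathcal H}^\prime)}
\newcommand\wt{\widetilde}

\begin{document}

\title[The hypothesis $\Hp$ beyond thin times]{The hypothesis $\Hp$ beyond thin times:\\ necessary and sufficient conditions}
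\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aksamit, Choulli and Jeanblanc proved that the hypothesis $\Hp$ holds for the progressive enlargement of a filtration $\ff$ with a thin time. We give a necessary and sufficient condition for $\Hp$, for an arbitrary filtration and an arbitrary random time $\tau$, in terms of the brackets of the conditional law of $\tau$. Next, we show that $\Hp$ holds for $(\gg,\gg^\tau)$ for every filtration $\gg\supset\ff$ if and only if the graph of $\tau$ is covered by the graphs of countably many honest times, and we give the semimartingale decomposition for these times. Finally, we prove that all honest times are thin if and only if every martingale has locally finite variation outside a countable closed random set.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the random times whose observation preserves semimartingales. Given a filtration $\ff=(\F_t)_{t\ge0}$ and a random time $\tau$, the progressive enlargement $\ff^\tau$ is defined by
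\begin{equation}\label{Ftau}
\F^\tau_t:=\bigcap_{s>t}\big(\F_s\vee\sigma(\tau\wedge s)\big),\qquad t\ge0.
\end{equation}
The hypothesis $\Hp$ for $(\ff,\ff^\tau)$ states that every $\ff$-martingale is an $\ff^\tau$-semi\-martin\-gale. Our starting point is the theorem of Aksamit, Choulli and Jeanblanc \cite[Theorem 3.2]{ACJ}, which establishes $\Hp$, with an explicit decomposition, when $\tau$ is \emph{thin}, i.e., when its graph is covered by the graphs of countably many stopping times. Our aim is to find out exactly how far this theorem extends.

Up to time $\tau$ the semimartingale property is never lost \cite{JY}. After $\tau$, several sufficient conditions are known. They cover honest times (Barlow \cite{barlow}, Jeulin and Yor \cite{JY}), times satisfying Jacod's condition \cite{jacod,JLC}, pseudo-honest times (Li and Rutkowski \cite{LR}) and times with a differentiable conditional distribution function (Song \cite{songdiff}). Recently Aksamit \cite{aksamit} extended the theorem on thin times by attaching a discrete mark to $\tau$. For general pairs of filtrations there are an abstract criterion of Jeulin \cite[Th\'eor\`eme (2,6)]{j} and Song's criterion for gluing local decompositions of a given martingale \cite{songlocal}. The lack of a tractable condition for a general random time is pointed out in \cite{AJR}.

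In Section \ref{s:def} we define \emph{$\sigma$-honest times}, by replacing stopping times with honest times in the definition of a thin time, and we prove their first properties.

In Section \ref{s:general} we fix the filtration and make no assumption on $\tau$. The main result there, Theorem \ref{criterion}, says that $\Hp$ holds if and only if $\{\tau<\infty\}$ splits into countably many events $C$ with the following property: a single increasing process dominates, after time $r$, the brackets of all the martingales $\P(C\cap\{\tau\in B\}|\F_t)$ with $B\subset[0,r]$. Thin times satisfy this condition trivially. Corollary \ref{brownian} makes it explicit in a Brownian filtration.

A thin time stays thin in any larger filtration, so the theorem of \cite{ACJ} gives $\Hp$ for $(\gg,\gg^\tau)$ for \emph{every} $\gg\supset\ff$. In Section \ref{s:universal} we determine all the times with this property: they are the $\sigma$-honest times. Sufficiency, and the decomposition in Theorem \ref{formula}, come from combining classical results. The main point is the converse, Theorem \ref{converse}. For any time which is not $\sigma$-honest we construct, using an independent uniform variable, a larger filtration and a bounded continuous martingale in it which ceases to be a semimartingale when $\tau$ is observed. We give a formula for the drift only for $\sigma$-honest times, and not in the full generality of Theorem \ref{criterion}.

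In Section \ref{s:honest} we ask when the two classes, thin and $\sigma$-honest, coincide. By \cite[Theorem 6.8]{ACJ}, for all honest times to be thin it is sufficient that $\ff$ be a jumping filtration in the sense of Jacod and Skorokhod \cite{JS}, and necessary that all continuous martingales be constant. Theorem \ref{allthin} closes the gap between these two conditions. The classical results that we use are stated in Appendix \ref{s:app}.

\section{A definition and some properties of $\sigma$-honest times}\label{s:def}

We work on a complete probability space $(\Omega,\mathcal A,\P)$ with a filtration $\ff$ satisfying the usual conditions. After a change of measure or an extension of the space, filtrations are completed without change of notation. Martingales are c\`adl\`ag. We write $H\cdot X$ for a stochastic integral and $X^S$ for a stopped process. The Hilbert space of $L^2$-bounded $\ff$-martingales null at $0$ is denoted by $H^2(\ff)$, with norm $\|X\|:=\|X_\infty\|_{L^2}$. Predictable brackets are computed in $\ff$. The \emph{drift} of a special semimartingale is the predictable finite variation part of its canonical decomposition.

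A random time is an $\mathcal A$-measurable variable $\tau$ with values in $[0,\infty]$. Its restriction $\tau_C$ to an event $C$ equals $\tau$ on $C$ and $\infty$ elsewhere. As in \cite{j,ACJ}, $Z_t:=\P(\tau>t|\F_t)$ and $\wt Z_t:=\P(\tau\ge t|\F_t)$ are taken in their optional versions, $A^o$ is the dual optional projection of $\id_{\{\tau\le\cdot\}}$, and $m:=Z+A^o$ is a BMO martingale. One has $\wt Z-Z=\Delta A^o$. The time $\tau$ is \emph{thick} if $\P(\tau=S<\infty)=0$ for all stopping times $S$. It is \emph{honest} if for each $t>0$ it coincides on $\{\tau<t\}$ with an $\F_t$-measurable variable. Stopping times are honest, and so is any restriction of an honest time.

\begin{definition}
A random time $\tau$ is \emph{$\sigma$-honest} if there are honest times $L_1,L_2,\dots$ such that $\tau\in\{L_1,L_2,\dots\}$ a.s.\ on $\{\tau<\infty\}$. It \emph{avoids honest times} if $\P(\tau=L<\infty)=0$ for every honest time $L$.
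\end{definition}

Equivalently, $\tau$ is $\sigma$-honest if $\{\tau<\infty\}$ has a countable partition $(C_n)$ such that each $\tau_{C_n}$ is honest. Thin times and honest times are $\sigma$-honest. So is the starting time of the longest excursion of a Brownian motion in $[0,1]$, since it is the last zero before some rational time. A $\sigma$-honest time remains so in any larger filtration.

The next result is the analogue of the thin-thick decomposition of \cite{ACJ}.

\begin{proposition}\label{split}
For any random time $\tau$ there is an event $E\subset\{\tau<\infty\}$ such that $\tau_E$ avoids honest times and $\tau_{E^c}$ is $\sigma$-honest.
\end{proposition}

\begin{proof}
The supremum of $\P(\bigcup_n\{\tau=L_n<\infty\})$ over sequences of honest times is attained, since countably many sequences can be merged into one. Take for $E$ the complement of a maximizing union in $\{\tau<\infty\}$.
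\end{proof}

For $\Lambda\subset\Omega\times\R_+$ and a random time $\rho$, we write $\{\rho\in\Lambda\}$ for $\{\omega:(\omega,\rho(\omega))\in\Lambda\}$. Let $b>0$ be rational, and let $g=(g_r)$ be a family of $[0,\infty]$-valued variables, indexed by the positive rationals, with $g_r$ being $\F_r$-measurable. We set
\[
\Lambda(b,g):=\{(\omega,x):\ x<b\ \text{ and }\ g_r(\omega)=x\text{ for all rational }r\in(x,b]\}\in\F_b\otimes\B(\R_+).
\]

\begin{lemma}\label{track}
The restriction of any random time $\rho$ to $\{\rho\in\Lambda(b,g)\}$ is honest.
\end{lemma}

\begin{proof}
Fix $t>0$ and rationals $r_n<t$ increasing to $t$. The variable $\limsup_n g_{r_n\wedge b}$ is $\F_t$-measurable and equals $\rho$ on $\{\rho\in\Lambda(b,g),\ \rho<t\}$.
\end{proof}

The following lemma says that a time is $\sigma$-honest if, once it has occurred, there are only boundedly many candidates for its value.

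\begin{lemma}\label{candidates}
Let $\rho$ be a random time, $R$ a $[0,1]$-valued variable, and $\mu>0$ a constant with $\rho<\mu$ on $\{R>0\}$. Suppose that for each rational $t\in(0,\mu)$ there are $\F_t$-measurable variables $(u^t_k)_{k\ge1}$ such that $\rho\in\{u^t_k:k\ge1\}$ a.s.\ on $\{R>0,\ \rho<t\}$. Put
\[
p^t_k:=\E\big[R\,\id_{\{\rho=u^t_k\}}\big|\F_t\big],\qquad S_t:=\{u^t_k:\ u^t_k<t,\ p^t_k>0\}.
\]
If, for some integer $N$, each $S_t$ has a.s.\ at most $N$ points, then $\{R>0\}$ is a.s.\ covered by countably many events $\{\rho\in\Lambda(b,g)\}$ with $b<\mu$.
\end{lemma}

\begin{proof}
Since $\E[R\,\id_{\{\rho=u^t_k\}}\id_{\{p^t_k=0\}}]=0$, we have $\rho\in S_t$ a.s.\ on $\{R>0,\ \rho<t\}$. For rational $s<t<\mu$, the event $D:=\{u^t_k<s,\ u^t_k\notin S_s\}$ belongs to $\F_t$, and therefore
\[
\E[p^t_k\id_D]=\E[R\,\id_{\{\rho=u^t_k\}}\id_D]\le\E[R\,\id_{\{\rho<s,\ \rho\notin S_s\}}]=0.
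\]
Thus $S_t\cap[0,s)\subset S_s$ a.s. It follows that, a.s.\ on $\{R>0\}$, the number of points of $S_t\cap[0,\rho]$ is a non-increasing function of the rational $t\in(\rho,\mu)$, with values in $\{1,\dots,N\}$. Hence it has a constant value $i$ on $(\rho,b]$ for some rational $b\in(\rho,\mu)$. This means that $\rho\in\Lambda(b,g^i)$, where $g^i_r$ is the $i$-th smallest point of $S_r$ (and $\infty$ if there is none or if $r\ge\mu$).
\end{proof}

\section{The hypothesis $\Hp$ for an arbitrary random time}\label{s:general}

For an event $C$ and a Borel set $B\subset\R_+$, consider the bounded martingale
\[
z^{C,B}_t:=\P(C\cap\{\tau\in B\}|\F_t).
\]

\begin{definition}\label{dom}
The time $\tau$ is \emph{dominated on $C$} if there is a finite-valued, c\`adl\`ag, increasing, $\ff$-predictable process $\Theta$ with $\Theta_0=0$ such that, for every $r\ge0$ and every Borel set $B\subset[0,r]$, a.s.
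\begin{equation}\label{eq:dom}
d\cro{z^{C,B}}\le d\Theta\quad\text{on }(r,\infty).
\end{equation}
\end{definition}

\begin{theorem}\label{criterion}
Let $\tau$ be any random time. The hypothesis $\Hp$ holds for $(\ff,\ff^\tau)$ if and only if $\{\tau<\infty\}$ has a countable partition into events on each of which $\tau$ is dominated. In that case the dominating processes can be chosen with $\E[\Theta_t]<\infty$ for all $t$.
\end{theorem}

\begin{remark}
Let $S$ be a stopping time, $C\subset\{\tau=S<\infty\}$ and $z_t:=\P(C|\F_t)$. For $B\subset[0,r]$ and $t\ge r$ we have $z^{C,B}_t=\id_{\{S\in B\}}z_t$. So $\tau$ is dominated on $C$ by $\Theta=\cro z$, and the hypothesis $\Hp$ for thin times is a special case of Theorem \ref{criterion}.
\end{remark}

For necessity we need a bound which is uniform over all martingales. The use of functional analysis for this purpose is classical, see \cite[Chapitre II]{j} and, for continuity of such embeddings, \cite{ADI}. We claim no novelty for the next lemma. The new step is its conversion into \eqref{eq:dom}.

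\begin{lemma}\label{uniform}
Assume $\Hp$ for $(\ff,\ff^\tau)$. For every integer $n$ and every $\varepsilon>0$ there are an event $E$ with $\P(E)>1-\varepsilon$ and a constant $K$ such that
\[
\E\big[\id_E\,|(H\cdot X)_n|\big]\le K\|X\|
\]
for all $X\in H^2(\ff)$ and all $\ff^\tau$-predictable $H$ with $|H|\le1$.
\end{lemma}

\begin{proof}
The quadratic variation of $X\in H^2(\ff)$ is the same in both filtrations and is integrable. So $X$ is special in $\ff^\tau$, say $X=M^X+\Gamma^X$ with drift $\Gamma^X$. As $\Delta\Gamma^X$ is the predictable projection of $\Delta X$, we have $\E[\Gamma^X]_\infty\le\E[X]_\infty$, and hence
\begin{equation}\label{Mbound}
\big(\E[M^X]_\infty\big)^{1/2}\le2\|X\|.
\end{equation}
The $\ff^\tau$-predictable finite variation processes on $[0,n]$, null at $0$, form a complete metric vector space for convergence in probability of the total variation. The linear map $X\mapsto\Gamma^X$ into this space has a closed graph. Indeed, if $\|X^k\|\to0$, then $\Gamma^{X^k}=X^k-M^{X^k}$ tends to $0$ uniformly in probability, by \eqref{Mbound} and Doob's inequality.

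Consequently $\Phi(X):=\int_0^n|d\Gamma^X|$ is a continuous sublinear map from $H^2(\ff)$ to $L^0$. Theorem \ref{t:nik} gives $E$ and $c$ with $\P(E\cap\{\Phi(X)>\lambda\})\le c^2\|X\|^2/\lambda^2$. Integration in $\lambda$ yields $\E[\id_E\Phi(X)]\le2c\|X\|$. Together with \eqref{Mbound}, this proves the lemma with $K=2+2c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
\emph{Necessity.} Let $E_{n,k}$ be given by Lemma \ref{uniform} for the horizon $n$ and $\varepsilon=2^{-n-k}$, and put $E_k:=\bigcap_{n\ge1}E_{n,k}$. Then $\P(E_k)\ge1-2^{-k}$. It therefore suffices to show that $\tau$ is dominated on any event $C$ contained in some $E_k$. For such $C$ there are constants $K_n$ with
\begin{equation}\label{Cbound}
\E\big[\id_C\,|(H\cdot X)_n|\big]\le K_n\|X\|
\end{equation}
for all $X$ and $H$ as in the lemma.

Take finitely many pairs $(r_i,B_i)$ with $B_i\subset[0,r_i]$, and disjoint $\ff$-predictable sets $\Pi_i\subset\Omega\times(r_i,n]$. Write $z^i:=z^{C,B_i}$ and define
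\[
N:=\sum_i\id_{\Pi_i}\cdot z^i\in H^2(\ff),\qquad H:=\sum_i\id_{\{\tau\in B_i\}}\id_{\Pi_i}.
\]
Since $\{\tau\in B_i\}\in\F^\tau_{r_i}$, the process $H$ is $\ff^\tau$-predictable, and $0\le H\le1$. The integral of a bounded $\ff$-predictable process against $N$ is the same in both filtrations. Hence
\[
\|N\|^2=\sum_i\E\cro{\id_{\Pi_i}\cdot N,z^i}_\infty
=\sum_i\E\big[\id_{C\cap\{\tau\in B_i\}}(\id_{\Pi_i}\cdot N)_n\big]
=\E\big[\id_C(H\cdot N)_n\big].
\]
By \eqref{Cbound}, $\|N\|\le K_n$. As the $\Pi_i$ are disjoint, this reads
\begin{equation}\label{supbound}
\sum_i\nu_{r_i,B_i}(\Pi_i)\le K_n^2,\qquad\text{where}\quad \nu_{r,B}(\Pi):=\E\int_{(r,\infty)}\id_\Pi\,d\cro{z^{C,B}}.
\end{equation}
Let $\nu$ be the least measure on the predictable $\sigma$-field which dominates all the $\nu_{r,B}$. Thus $\nu(\Pi)$ is the supremum of $\sum_i\nu_{r_i,B_i}(\Pi_i)$ over finite families of disjoint predictable subsets $\Pi_i$ of $\Pi$. By \eqref{supbound}, $\nu(\Omega\times[0,n])\le K_n^2$. Moreover, $\nu$ charges neither evanescent sets nor $\Omega\times\{0\}$. So $\nu$ is the Dol\'eans measure of a predictable increasing process $\Theta$ with $\Theta_0=0$ and $\E[\Theta_n]\le K_n^2$. The inequality $\nu_{r,B}\le\nu$ is \eqref{eq:dom}.

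\emph{Sufficiency.} It is enough to treat a bounded $\ff$-martingale $X$ with $X_0=0$ (see \cite[p.~12]{j}). The process $X^\tau$ is an $\ff^\tau$-semimartingale by Theorem \ref{t:prog}(a), and $Y:=X-X^\tau$ vanishes on $\{\tau=\infty\}$. By Theorem \ref{t:BD}, it remains to prove that $Y$ is an $\ff^\tau$-semimartingale under $\P(\cdot|C)$ whenever $\P(C)>0$ and $\tau$ is dominated on $C$ by some $\Theta$. Since $\Theta$ is locally bounded, we may assume that $X=X^S$ for an $\ff$-stopping time $S$ with $\Theta_S\le c$.

We show that $Y$ is a quasimartingale under $\P(\cdot|C)$. Let $t_0<\dots<t_n$, let $\delta_j$ denote the increment of a process over $(t_j,t_{j+1}]$, and let $h_j$ be $\F^\tau_{t_j}$-measurable signs. We claim that
\begin{equation}\label{quasi}
\sum_j\E[\id_Ch_j\,\delta_jY]\le2\big\|\sup\nolimits_t|X_t|\big\|_{L^\infty}+2\sqrt c\,\|X\|.
\end{equation}
Since $Y$ is bounded and right-continuous, we may shift the $t_j$ slightly to the right and assume that $h_j$ is $\F_{t_j}\vee\sigma(\tau)$-measurable. By approximation in $L^1$, we may further assume that there is a finite partition $(F_{j,l})_l$ of $\Omega$ in $\F_{t_j}$ such that, on $F_{j,l}$, the sign $h_j$ is a Borel function of $\tau$. Let $B_{j,l}^{\pm}$ be the subsets of $[0,t_j]$ on which this function equals $\pm1$. We have
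\[
\delta_jY=\id_{\{t_j<\tau\le t_{j+1}\}}(X_{t_{j+1}}-X_\tau)+\id_{\{\tau\le t_j\}}\delta_jX.
\]
The first term is non-zero for at most one $j$, which accounts for the first term in \eqref{quasi}. For $F=F_{j,l}$ and $B=B^\pm_{j,l}$, the Kunita--Watanabe inequality and \eqref{eq:dom} give
\[
\big|\E[\id_F\id_{C\cap\{\tau\in B\}}\delta_jX]\big|=\big|\E[\id_F\,\delta_j\cro{X,z^{C,B}}]\big|
\le\E\big[\id_F\,(\delta_j\cro X)^{1/2}(\delta_j\Theta^S)^{1/2}\big].
\]
Summing over the two signs, $l$ and $j$, and using the Cauchy--Schwarz inequality, we obtain the second term in \eqref{quasi}.
\end{proof}

Suppose now that $\ff$ is generated by a real Brownian motion $W$, and write $dz^{C,B}=\sigma^{C,B}dW$. Let $\mathcal I_n$ be the family of intervals $[i2^{-n},(i+1)2^{-n})$, $i\ge0$. The process
\[
v^C_s:=\sup_n\sum_{I\in\mathcal I_n,\ I\subset[0,s)}\big|\sigma^{C,I}_s\big|
\]
is the total variation, over the past, of the volatility of the conditional distribution function. The following corollary may be compared with Yor's kernel method (see \cite{MY}), which is a sufficient condition. Here no absolute continuity with respect to the conditional law is required.

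\begin{corollary}\label{brownian}
In a Brownian filtration, $\Hp$ holds for $(\ff,\ff^\tau)$ if and only if $\{\tau<\infty\}$ has a countable partition into events $C$ such that $\int_0^t(v^C_s)^2ds<\infty$ a.s.\ for all $t$.
\end{corollary}

\begin{proof}
If $\Theta:=\int_0^\cdot(v^C_s)^2ds$ is finite, then \eqref{eq:dom} holds when $r$ is dyadic and $B\subset[0,r)$ is a finite union of dyadic intervals. It extends to Borel sets $B\subset[0,r)$ by approximating $z^{C,B}$ in $L^2$. The general case follows by letting dyadic numbers $r'>r$ decrease to $r$.

Conversely, assume \eqref{eq:dom} and let $\theta$ be the density of the absolutely continuous part of $d\Theta$. For a.e.\ $(\omega,s)$ we have $|\sigma^{C,B}_s|^2\le\theta_s$ simultaneously for all finite unions $B\subset[0,s)$ of dyadic intervals. Grouping the intervals $I$ according to the sign of $\sigma^{C,I}_s$ gives $v^C_s\le2\sqrt{\theta_s}$.
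\end{proof}

\section{The hypothesis $\Hp$ for $\sigma$-honest times}\label{s:universal}

\subsection{The semimartingale decomposition}

Let $\tau$ be $\sigma$-honest and let $r>0$ be rational. By definition, there are $\F_r$-measurable variables $(u^r_k)_{k\ge1}$ such that $\tau$ is one of them a.s.\ on $\{\tau<r\}$. We replace by $\infty$ any value which is at least $r$ or repeats an earlier one. The events $C^r_k:=\{\tau=u^r_k<\infty\}$ then partition $\{\tau<r\}$. Put $z^{r,k}_t:=\P(C^r_k|\F_t)$.

\begin{theorem}\label{formula}
If $\tau$ is $\sigma$-honest, then $\Hp$ holds for $(\ff,\ff^\tau)$. For an $\ff$-local martingale $Y$ and a bounded $\ff^\tau$-predictable process $G$, the drift of $G\cdot Y$ in $\ff^\tau$ is
\begin{equation}\label{drift}
\int_0^{t\wedge\tau}\frac{G_s}{Z_{s-}}d\cro{Y,m}_s
+\id_{\{\tau<t\}}\lim_{\substack{r\downarrow\tau,\ r>\tau\\ r\text{ rational}}}\ \sum_k\id_{C^r_k}\int_{(r,t]}\frac{G_s}{z^{r,k}_{s-}}d\cro{Y,z^{r,k}}_s .
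\end{equation}
\end{theorem}

\begin{proof}
Let $(C_n)$ be a countable partition of $\Omega$ such that each $\tau_{C_n}$ is honest. Under $\P(\cdot|C_n)$, the enlargements of $\ff$ with $\tau$ and with $\tau_{C_n}$ coincide. By Theorems \ref{t:prog}(b) and \ref{t:BD}, $Y$ is an $\ff^\tau$-semimartingale under each $\P(\cdot|C_n)$, and hence under $\P$. It is special because $\sup_{s\le\cdot}|Y_s-Y_0|$ is locally integrable. Let $\Gamma$ be its drift. It suffices to prove \eqref{drift} for $G=1$, and Theorem \ref{t:prog}(a) identifies $\Gamma^\tau$.

Fix $r$, and let $\mathbb H$ be the initial enlargement of $\ff$ with the partition formed by $\{\tau\ge r\}$ and the $C^r_k$. The event $\{\tau<r\}$ belongs to $\mathcal H_r\cap\F^\tau_r$, and for $t\ge r$ the $\sigma$-fields $\mathcal H_t$ and $\F^\tau_t$ have the same trace on it. Thus, for a process vanishing on $[0,r]$ and outside $\{\tau<r\}$, being a local martingale or being predictable means the same in both filtrations (this device is used in \cite{KLP} and \cite[Lemma 3.4]{ACJ}). By Theorem \ref{t:prog}(c), applied to $Y-Y^r$, the sum in \eqref{drift} equals $\id_{\{\tau<r\}}(\Gamma_t-\Gamma_r)$ for $t\ge r$. We conclude by the right-continuity of $\Gamma$.
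\end{proof}

If $\tau$ is thin with exhausting sequence $(T_k)$, one may take $u^r_k=T_k$ on $\{T_k<r\}$. Then $z^{r,k}_t=\id_{\{T_k<r\}}\P(\tau=T_k<\infty|\F_t)$ for $t\ge r$, and \eqref{drift} becomes the formula of \cite[Theorem 3.2]{ACJ}.

\subsection{The converse}

\begin{theorem}\label{converse}
For a random time $\tau$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\tau$ is $\sigma$-honest with respect to $\ff$;
\item[(b)] $\Hp$ holds for $(\gg,\gg^\tau)$ for every filtration $\gg\supset\ff$ on any extension of the probability space;
\item[(c)] for every filtration $\gg\supset\ff$ on $(\Omega\times[0,1],\P\otimes\mathrm{Leb})$, every bounded continuous $\gg$-martingale is a $\gg^\tau$-semimartingale.
\end{enumerate}
\end{theorem}

Theorem \ref{formula}, applied in $\gg$, shows that (a) implies (b), and clearly (b) implies (c). In the rest of this section we assume that $\tau$ is not $\sigma$-honest and we disprove (c). The idea is to build a martingale from fair signs which can be read off in advance from the value of $\tau$.

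We start with some reductions. It suffices to find a continuous $\gg$-martingale $X$, with $X_0=0$, which is not a $\gg^\tau$-semimartingale. Indeed, $X$ stopped when $|X|$ reaches a large enough level is then a bounded example. It also suffices to do so under $\Q:=\P(\cdot|E)$ for an event $E$ of positive probability: one adds $E$ to $\G_0$ and replaces $X$ by $\id_EX$. By Proposition \ref{split}, and since the constant $0$ is honest, we can choose $E\in\mathcal A$ and an integer $T$ so that
\begin{equation}\label{standing}
\Q(0<\tau<T)=1,\qquad \Q(\tau=L)=0\ \text{ for every $\ff$-honest time }L.
\end{equation}
We keep the notation $\Q$ on the product space. Variables measurable with respect to $\F_t$ are always chosen to depend on the first coordinate only. The second coordinate provides countably many independent auxiliary variables and processes. Since a continuous martingale remains one in the usual augmentation of a filtration, we shall only describe $\gg$ before augmentation.

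For a Brownian motion $\beta$, let $\varphi(x):=\E[\operatorname{sgn}\beta_1|\beta_s,\,s\le x]$ for $x\in[0,1]$, extended by $0$ for $x<0$ and by $\varphi(1)$ for $x>1$. This is a continuous martingale with a symmetric law, going from $0$ to $\pm1$. The process $\psi:=\varphi(1)\varphi$ goes from $0$ to $1$. If $\varepsilon$ is a fair sign independent of $\psi$, then $\varepsilon\psi$ has the law of $\varphi$.

We distinguish two cases, according to whether or not the following holds:
\begin{equation}\label{atomic}
\begin{gathered}
\text{for each rational $r>0$ there are $\F_r$-measurable variables $(u^r_k)_{k\ge1}$}\\
\text{such that $\tau\in\{u^r_k:k\ge1\}$ $\Q$-a.s.\ on $\{\tau<r\}$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{converse} when \eqref{atomic} fails]
Let $r$ be a rational for which it fails. Choose a countable family $U$ of $\F_r$-measurable variables maximizing $\Q(\tau<r,\ \tau\in U)$. For some $a\in(0,r)$ the event $\{\tau<a,\ \tau\notin U\}$ has positive probability, and we condition $\Q$ on it. Now $\tau<a$, and $\Q(\tau=u)=0$ for every $\F_r$-measurable $u$. So the conditional distribution function $F$ of $\tau$ given $\F_r$ is continuous, and $F(\tau)$ is uniform and independent of $\F_r$. Its binary digits give independent fair signs $(\varepsilon_l)_{l\ge1}$, which are independent of $\F_r$ and measurable with respect to $\F_r\vee\sigma(\tau)$.

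Take $a=t_0<t_1<\cdots$ increasing to $r$ and auxiliary independent copies $\psi^l$ of $\psi$. Define
\[
X_t:=\sum_{l\ge1}\frac{\varepsilon_l}{l}\,\psi^l\Big(\frac{t-t_{l-1}}{t_l-t_{l-1}}\Big),
\]
and set $\G_t:=\F_t$ for $t<a$ and $\G_t:=\F_{t\vee r}\vee\sigma(X_s,s\le t)$ for $t\ge a$. The processes $\varepsilon_l\psi^l$ are independent copies of $\varphi$, independent of $\F_r$. Hence $X$ is a continuous $L^2$-bounded $\gg$-martingale, constant after $r$. But each $\varepsilon_l$ is $\G^\tau_a$-measurable, and $\sum_{l\le n}\varepsilon_l(X_{t_l}-X_{t_{l-1}})=\sum_{l\le n}1/l$ is unbounded. By Theorem \ref{t:BD}, $X$ is not a $\gg^\tau$-semimartingale.
\end{proof}

\subsection{The converse when the conditional law is discrete}

From now on we assume \eqref{standing} and \eqref{atomic}, and we fix the variables $u^r_k$. At any given time $\tau$ carries only discrete information, so we have to collect signs at infinitely many scales just after $\tau$. These scales must be presented to $\gg$ together with enough decoys to keep the signs fair.

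Call $\Lambda\in\F_\infty\otimes\B(\R_+)$ \emph{negligible} if $\Q(\tau\in\Lambda)=0$. The sets $\Lambda(b,g)$ are negligible by Lemma \ref{track} and \eqref{standing}. The sets $\{(\omega,x):x<r,\ x\ne u^r_k(\omega)\text{ for all }k\}$ are negligible by \eqref{atomic}.

Let $A$ be an event with $\Q(A)>0$, $\rho$ a random time and $B=(\lambda,\mu)$ an interval with rational end points. We call $(A,\rho,B)$ \emph{admissible} if $\rho\in B$ a.s.\ on $A$ and $\Q(A\cap\{\rho\in\Lambda\})=0$ for every negligible $\Lambda\in\F_\mu\otimes\B(\R_+)$. Admissibility is preserved when $A$ is replaced by a subevent of positive probability.

An \emph{$N$-pattern in $B$} is a list $j=(B_1,\dots,B_N,a,b,k_1,\dots,k_N)$. Here the $k_i$ are positive integers, $a<b<\mu$ are rationals, and the $B_i$ are disjoint open subintervals of $(\lambda,a)$ with rational end points, listed from left to right. There are countably many patterns, and we number them $1,2,\dots$

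\begin{lemma}\label{cluster}
Let $(A,\rho,B)$ be admissible, $N\ge2$, and let $\xi$ be a uniform variable independent of $\F_\infty\vee\sigma(A,\rho)$. There is a random $N$-pattern $J$ in $B$, defined on $A$ and measurable with respect to $\F_\mu\vee\sigma(A,\rho,\xi)$, with the following properties. For each $j=(B_1,\dots,B_N,a,b,k_1,\dots,k_N)$ such that $A_j:=A\cap\{J=j\}$ has positive probability:
\begin{enumerate}
\item[(a)] a.s.\ on $A_j$ there is a unique index $I$ with $\rho\in B_I$, and $\rho=u^b_{k_I}$;
\item[(b)] under $\Q(\cdot|A_j)$, the index $I$ is uniform on $\{1,\dots,N\}$ and independent of $\F_b$;
\item[(c)] $(A_j,u^b_{k_i},B_i)$ is admissible for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the pattern $j$, consider the disjoint events $D_{j,i}:=\{\rho=u^b_{k_i}\in B_i\}$, $1\le i\le N$. Put $R_0:=\id_A$ and define successively, with $0/0:=0$,
\begin{gather*}
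w_{j,i}:=\E_\Q[R_{j-1}\id_{D_{j,i}}|\F_b],\qquad w_j:=\min_iw_{j,i},\\
f_j:=R_{j-1}\sum_i\frac{w_j}{w_{j,i}}\id_{D_{j,i}},\qquad R_j:=R_{j-1}-f_j.
\end{gather*}
The variables $R_j$ decrease to a limit $R\ge0$, and
\begin{equation}\label{equal}
\E_\Q[f_j\id_{D_{j,i}}|\F_b]=w_j\ \text{ for all }i,\qquad
\min_i\E_\Q[R\,\id_{D_{j,i}}|\F_b]\le\min_i(w_{j,i}-w_j)=0.
\end{equation}

We claim that $R=0$ a.s. By admissibility, the sets $S_t$ of Lemma \ref{candidates} are defined for $\rho$ and $R$, and they are contained in $B$. Suppose that, for some rational $b<\mu$, the set $S_b$ has at least $N$ points with positive probability. These points can be separated by rational intervals lying to the left of some rational $a<b$. So for some pattern $j$ the minimum in \eqref{equal} is positive with positive probability, which is false. By Lemma \ref{candidates}, $\{R>0\}$ is therefore covered by countably many events $A\cap\{\rho\in\Lambda(b,g)\}$ with $b<\mu$. These are null by admissibility, and the claim follows.

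Thus $\sum_jf_j=\id_A$. We set $J:=j$ when $\sum_{l<j}f_l\le\xi<\sum_{l\le j}f_l$. Then $J$ has the stated measurability. Property (a) holds because $f_j$ vanishes outside $\bigcup_iD_{j,i}$. By \eqref{equal}, $\Q(A_j\cap\{I=i\}|\F_b)=w_j$ does not depend on $i$, which is (b).

For (c), let $\Lambda$ be either $\Omega\times B_i^c$ or a negligible set in $\F_{\sup B_i}\otimes\B(\R_+)$. The event $\{u^b_{k_i}\in\Lambda\}$ belongs to $\F_b$. So (b) and (a) give
\[
\Q\big(A_j\cap\{u^b_{k_i}\in\Lambda\}\big)=N\,\Q\big(A_j\cap\{I=i\}\cap\{\rho\in\Lambda\}\big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse} when \eqref{atomic} holds]
\emph{Step 1: a tree of decoys.} Define recursively
\[
m_0:=1,\qquad n_k:=2^k(k+1)^2m_k,\qquad N_k:=2^{n_k},\qquad m_{k+1}:=m_kN_k.
\]
Consider the ordered tree in which each node $v$ of depth $|v|=k$ has the children $vi$, $1\le i\le N_k$. It has $m_k$ nodes of depth $k$. Take auxiliary uniform variables $\xi_v$ and copies $\psi^{v,l}$ of $\psi$, all independent.

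We treat the nodes by increasing depth, and from left to right at each depth. A node $v$ receives a countably valued variable $Y_v$, an interval $B_v$ determined by $Y_v$, and a time $\rho_v$, such that $(\{Y_v=y\},\rho_v,B_v)$ is admissible whenever $\Q(Y_v=y)>0$. At the root $\varnothing$, we take $Y_\varnothing$ constant, $\rho_\varnothing:=\tau$ and $B_\varnothing:=(0,T)$. At the node $v$, we apply Lemma \ref{cluster} on each event $\{Y_v=y\}$, with $N=N_{|v|}$ and $\xi=\xi_v$. This gives a pattern
\[
J_v=(B_{v1},\dots,B_{vN},a_v,b_v,k_{v1},\dots,k_{vN})
\]
and an index $I_v$. For the children we put
\[
\rho_{vi}:=u^{b_v}_{k_{vi}},\qquad Y_{vi}:=\big(Y_v,\ J_v,\ (J_{vi'},I_{vi'})_{i'<i}\big).
\]
They are admissible by Lemma \ref{cluster}(c). Note that $I_v$ is not included in $Y_{vi}$.

The interval $[a_v,b_v]$ lies in $B_v$, to the right of all the $B_{vi}$. Hence the intervals $[a_v,b_v]$ are pairwise disjoint, and so are the intervals $B_v$ of a given depth. Let $v_0:=\varnothing$ and let $v_{k+1}$ be the child of $v_k$ with index $I_{v_k}$. By Lemma \ref{cluster}(a), $\rho_{v_k}=\tau$ for all $k$. Consequently, for $|v|=k$,
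\begin{equation}\label{truepath}
\tau\in B_{vi}\quad\text{if and only if}\quad v=v_k\ \text{ and }\ i=I_v.
\end{equation}

\emph{Step 2: the filtration and the process.} For each $k$, fix a bijection $i\mapsto(e_l(i))_{l\le n_k}$ from $\{1,\dots,N_k\}$ onto $\{-1,1\}^{n_k}$. For $|v|=k$ put $t_{v,l}:=a_v+l(b_v-a_v)/n_k$ and
\[
X^v_t:=\frac{k+1}{n_k}\sum_{l=1}^{n_k}e_l(I_v)\,\psi^{v,l}\Big(\frac{t-t_{v,l-1}}{t_{v,l}-t_{v,l-1}}\Big).
\]
This process is bounded and continuous, and it moves only on $[a_v,b_v]$. Coding all possible patterns by positive integers, we define
\[
\G_t:=\F_t\vee\sigma\big(J_v\id_{\{a_v\le s\}},\ X^v_s:\ s\le t,\ v\text{ a node}\big).
\]

\emph{Step 3: each $X^v$ is a $\gg$-martingale.} Fix $v$ and an event $A=\{Y_v=y,\ J_v=j\}$ of positive probability. On $A$, the time $b_v$ is a constant $b$. Let $\mathcal L$ be the set of left siblings of $v$ and of its ancestors. Let $\mathcal D$ be the set of strict descendants of the nodes in $\mathcal L\cup\{v\}$. We examine the nodes $x\neq v$ on the event $A$.

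If $x\notin\mathcal L\cup\mathcal D$, then $x$ is an ancestor of $v$ or $B_x$ lies to the right of $B_v$. In both cases $a_x>b$, so $x$ contributes nothing to $\gg$ up to time $b$.

If $x\in\mathcal L$, then $(Y_x,J_x,I_x)$ is a function of $Y_v$, hence constant on $A$, and $b_x<b$.

If $x\in\mathcal D$, then $(Y_x,J_x,I_x)$ is measurable on $A$ with respect to $\F_b\vee\sigma(\xi_{x'}:x'\in\mathcal D)$. We check this by induction in the order of construction. Let $x$ descend from $w\in\mathcal L\cup\{v\}$. The variable $Y_x$ is made of $(Y_w,J_w)$, which is constant on $A$, and of patterns and indices of earlier strict descendants of $w$. The time $\rho_x$ equals $u^{b'}_{k'}$, where $(b',k')$ is determined by $Y_x$ and $b'\le b_w\le b$. Since $\sup B_x\le b$, Lemma \ref{cluster} shows that $J_x$ is measurable on $A$ with respect to $\F_b\vee\sigma(Y_x,\rho_x,\xi_x)$. Finally, $I_x$ is determined by $J_x$ and $\rho_x$.

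It follows that, for $s\le b$, the trace of $\G_s$ on $A$ is contained in the trace of $\mathcal K\vee\sigma(X^v_r,\,r\le s)$, where
\[
\mathcal K:=\F_b\vee\sigma(\xi_x:x\in\mathcal D)\vee\sigma(\psi^{x,l}:x\ne v,\ l\ge1).
\]
On the other hand, $(Y_v,J_v,I_v)$ depends only on the first coordinate and on the $\xi_w$ for which $w$ is $v$, an ancestor of $v$, or an element of $\mathcal L$. None of these nodes lies in $\mathcal D$. By Lemma \ref{cluster}(b), under $\Q(\cdot|A)$ the index $I_v$ is therefore uniform, and $I_v$, $(\psi^{v,l})_l$ and $\mathcal K$ are independent. So the processes $e_l(I_v)\psi^{v,l}$ are independent copies of $\varphi$, independent of $\mathcal K$.

We deduce that $\E_\Q[\id_{A\cap G}(X^v_t-X^v_s)]=0$ for $G\in\G_s$, $s\le t$ and $s\le b$. For $s>b$ the increment vanishes on $A$. Summing over the events $A$ proves the martingale property.

\emph{Step 4: conclusion.} The martingales $X^v$ are orthogonal, since they move on disjoint intervals. Moreover,
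\[
\sum_v\E_\Q[(X^v_T)^2]=\sum_{k\ge0}m_k\frac{(k+1)^2}{n_k}=\sum_{k\ge0}2^{-k}<\infty.
\]
Hence $X:=\sum_vX^v$ is a continuous $\gg$-martingale, and it has the same increments as $X^v$ on $[a_v,b_v]$. The time $a_v$ is a $\gg$-stopping time at which $J_v$ is known. So the $t_{v,l}$ are $\gg$-stopping times, and $\{\tau\in B_{vi}\}\in\G^\tau_{a_v}$ because $B_{vi}\subset(0,a_v)$. Therefore
\[
H^k:=\sum_{|v|=k}\ \sum_{i=1}^{N_k}\ \sum_{l=1}^{n_k}\id_{\{\tau\in B_{vi}\}}\,e_l(i)\,\id_{(t_{v,l-1},\,t_{v,l}]}
\]
is an elementary $\gg^\tau$-predictable process, bounded by $1$ and supported in $[0,T]$. By \eqref{truepath},
\[
(H^k\cdot X)_T=\frac{k+1}{n_k}\sum_{l=1}^{n_k}e_l(I_{v_k})^2=k+1\qquad\Q\text{-a.s.}
\]
By Theorem \ref{t:BD}, $X$ is not a $\gg^\tau$-semimartingale.
\end{proof}

\section{Filtrations in which all honest times are thin}\label{s:honest}

For a c\`adl\`ag process $X$, let $V(X)$ be the closed random set of times $t\ge0$ such that $X$ has infinite variation on every neighbourhood of $t$. By \cite[Theorem 1]{JS}, $\ff$ is a jumping filtration if and only if $V(X)$ is a.s.\ empty for every martingale $X$. The condition for honest times is obtained by replacing ``empty'' with ``countable''.

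\begin{theorem}\label{allthin}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] every $\ff$-honest time (equivalently, every $\sigma$-honest time) is thin;
\item[(b)] for every $\ff$-martingale $X$, the set $V(X)$ is a.s.\ at most countable.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(b) implies (a).} Suppose that some honest time is not thin. Its thick part \cite[Theorem 5.5]{ACJ} is a restriction of it, and so is a thick honest time $\tau$ with $\P(\tau<\infty)>0$. Then $A^o$ is continuous and non-zero, so the support of $dA^o$ is uncountable with positive probability. We show that this support is contained in $V(m)$.

Put $Y:=1-Z=1-m+A^o$ and $\Pi:=\{t>0:Y_{t-}=0\}$. Since $Z=\wt Z$, Theorem \ref{t:prog}(d) shows that $Y=0$ on $\Pi$. Thus $\Delta m=-\Delta Y=0$ on $\Pi$, and $N:=\id_\Pi\cdot m$ is a continuous martingale. Also $Y_\tau=0$ on $\{\tau<\infty\}$, so $dA^o$ is carried by $\{Y=0\}$. Being diffuse, it is carried by $\Pi$.

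Fix rationals $0\le a<b$, and consider the event on which $m$ has finite variation on $[a,b]$. On this event the stochastic integral $N-N_a$ is a Stieltjes integral on $[a,b]$ (condition on the event and use Theorem \ref{t:BD}). So $N$ has zero quadratic variation there, and $N_b=N_a$. On the same event $Y$ has finite variation on $[a,b]$ and does not jump on $\Pi$. The continuous part of the differential of a finite variation function does not charge a level set of that function. Hence $\int_{(a,b]}\id_\Pi\,dY=0$, and
\[
A^o_b-A^o_a=\int_{(a,b]}\id_\Pi\,dA^o=\int_{(a,b]}\id_\Pi\,dY+N_b-N_a=0.
\]
This proves the inclusion, so (b) fails.

\emph{(a) implies (b).} Suppose that $V(X)$ is uncountable with positive probability. We construct a thick honest time which is finite with positive probability.

\emph{Step 1: a clock.} Let $V^-$ be the set of $t>0$ such that $X$ has infinite variation on $[r,t)$ for every rational $r\in[0,t)$. This set is predictable, because the variation on $[r,t)$ is adapted and left-continuous in $t$. The points of $V(X)\setminus V^-$ are isolated from the left in $V(X)$, so there are countably many of them. Any uncountable Borel set carries a diffuse probability measure. The set of pairs $(\omega,\nu)$, where $\nu$ is a diffuse probability carried by $V^-(\omega)$, is product measurable. The measurable section theorem \cite[Chapitre III]{DM} thus gives a non-zero diffuse random measure carried by $V^-$, of mass at most $1$.

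Its dual predictable projection is a non-zero continuous adapted increasing process $K$, with $K_0=0$ and $dK$ carried by $V^-$. After multiplying $K$ by a constant, we may assume that $E:=\{K_\infty>1\}$ has positive probability. Put $\Q:=\P(\cdot|E)$ and $T_x:=\inf\{t:K_t\ge x\}$ for $x\in[0,1]$. For $x<y$, $\Q$-a.s., the interval $(T_x,T_y)$ is bounded and meets $V^-$. So $X$ has infinite variation on $[T_x,T_y]$.

\emph{Step 2: fair coins.} For $x<y$, consider the $\F_{T_y}$-measurable path $\zeta:=(X_{(T_x+s)\wedge T_y})_{s\ge0}$, set to $0$ on $\{T_y=\infty\}$. Its conditional law under $\Q$ given $\F_{T_x}$ has no atom. Otherwise there would be an $\F_{T_x}$-measurable path $f$ with $\Q(\zeta=f)>0$. Under $\Q(\cdot|\zeta=f)$, the process $\zeta$ would be a semimartingale of $(\F_{T_x+s})_{s\ge0}$ whose whole path is known at time $0$. Integrating the signs of its increments, we would find by Theorem \ref{t:BD} that it has locally finite variation, contrary to Step 1.

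We embed the path space into $\R$ by a Borel injection and compare $\zeta$ with its conditional median. This gives an $\F_{T_y}$-measurable variable with values in $\{0,1\}$ which, under $\Q$, is fair and independent of $\F_{T_x}$.

\emph{Step 3: the time.} Let $I_w$, indexed by finite binary words $w$, be the closed intervals of the middle-third construction of the Cantor set. The interval $I_w$ consists of $I_{w0}$, a gap $(x_w,y_w)$, and $I_{w1}$, in this order. Let $\varepsilon_w$ be the coin of Step 2 for this gap. The gaps are disjoint, so the coins are independent under $\Q$. Start from the empty word and pass from $w$ to $w\varepsilon_w$ at each step. The corresponding intervals shrink to a point $\gamma$. Define $\tau:=T_\gamma$ on $E$ and $\tau:=\infty$ elsewhere.

The time $\tau$ is honest. Indeed, let $\gamma_t$ be defined like $\gamma$, but from the $\F_t$-measurable coins $\varepsilon_w\id_{\{T_{y_w}\le t\}}$. If a word $w$ on the path to $\gamma$ has $\varepsilon_w=1$, then $y_w\le\gamma$, so $T_{y_w}\le\tau$. Hence, on $\{\tau<t\}$, we have $\gamma_t=\gamma$, and $\tau$ equals the $\F_t$-measurable variable $T_{\gamma_t}\wedge t$.

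The time $\tau$ is thick. Indeed, let $S$ be a stopping time and $w$ a word of length $n$ with $k$ zeros. Put $S_w:=T_{\max I_w}$ and $D_w:=\{S\le S_w,\ K_S\in I_w\}\in\F_{S_w}$. On $E\cap\{\tau=S,\ \gamma\in I_w\}$, the event $D_w$ occurs, and $k$ specified coins, whose gaps lie to the right of $I_w$, are all equal to $0$. These coins are independent of $\F_{S_w}$, so
\[
\Q(\tau=S,\ \gamma\in I_w)\le2^{-k}\,\Q(D_w).
\]
The events $D_w$, for $w$ of length $n$, are disjoint. Thus the words with $k\ge n/3$ contribute at most $2^{-n/3}$ to $\Q(\tau=S)$. The contribution of the other words tends to $0$ by the law of large numbers, since $\Q(\gamma\in I_w)=2^{-n}$. Hence $\P(\tau=S<\infty)=0$, and $\tau$ is not thin.
\end{proof}

\begin{remark}
(a) Theorem \ref{allthin} contains both parts of \cite[Theorem 6.8]{ACJ}. In a jumping filtration $V(X)$ is empty. For a continuous martingale, $V(X)$ is the support of $d\cro X$, which is uncountable unless the path is constant.

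(b) A filtration satisfying these conditions need not be a jumping filtration. Let $\ff$ be generated by independent fair signs $\varepsilon_n$ revealed at the times $1-1/n$. Then $V(X)\subset\{1\}$ for every martingale, while $\sum_nn^{-1}\varepsilon_n\id_{\{t\ge1-1/n\}}$ has infinite variation.

(c) By Theorems \ref{converse} and \ref{allthin}, thin times are the only times satisfying $\Hp$ for $(\gg,\gg^\tau)$ for all $\gg\supset\ff$ precisely when $\ff$ satisfies condition (b) of Theorem \ref{allthin}.
\end{remark}

\appendix

\section{Classical results used in the proofs}\label{s:app}

\begin{theorem}[Bichteler--Dellacherie and its consequences; see {\cite[Chapters II--IV]{protter}}]\label{t:BD}
An adapted c\`adl\`ag process $X$ is a semimartingale if and only if, for each $T$, the integrals $(H\cdot X)_T$ of elementary predictable processes with $|H|\le1$ are bounded in probability. Quasimartingales and local semimartingales are semimartingales. Semimartingales, and integrals of bounded predictable processes, are preserved by an absolutely continuous change of measure. If $(C_n)$ is a countable partition and $X$ is a semimartingale under $\P(\cdot|C_n)$ whenever $\P(C_n)>0$, then $X$ is a semimartingale under $\P$.
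\end{theorem}

\begin{theorem}\label{t:prog}
Let $Y$ be an $\ff$-local martingale and $\tau$ a random time.
\begin{enumerate}
\item[(a)] $Y^\tau$ is an $\ff^\tau$-semimartingale with drift $\int_0^{\cdot\wedge\tau}Z_{s-}^{-1}d\cro{Y,m}_s$ \cite{JY}, \cite[(4,16)]{j}.
\item[(b)] If $\tau$ is honest, then $Y$ is an $\ff^\tau$-semimartingale \cite{barlow}, \cite[(5,10)]{j}.
\item[(c)] In the initial enlargement of $\ff$ with a countable partition $(C_k)$, $Y$ is a semimartingale with drift $\sum_k\id_{C_k}\int_0^\cdot(z^k_{s-})^{-1}d\cro{Y,z^k}_s$, where $z^k_t=\P(C_k|\F_t)$ \cite{meyer}, \cite[(3,2)]{j}.
\item[(d)] Up to an evanescent set, $\{t>0:Z_{t-}=1\}\subset\{\wt Z=1\}$ \cite[(4,3)]{j}. If $\tau$ is honest, then $\wt Z_\tau=1$ a.s.\ on $\{\tau<\infty\}$ \cite[(5,1)]{j}. The time $\tau$ is thick if and only if $A^o$ is continuous \cite[Theorem 5.2]{ACJ}.
\end{enumerate}
\end{theorem}

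\begin{theorem}[Nikishin \cite{nikishin}, Maurey \cite{maurey}; see {\cite[Section III.H]{woj}}]\label{t:nik}
Let $\Phi$ be a map from a Hilbert space to the non-negative elements of $L^0(\P)$, continuous at $0$, with $\Phi(x+y)\le\Phi(x)+\Phi(y)$ and $\Phi(\alpha x)=|\alpha|\Phi(x)$ a.s. For each $\varepsilon>0$ there are an event $E$ with $\P(E)>1-\varepsilon$ and a constant $c$ such that
\[
\P\big(E\cap\{\Phi(x)>\lambda\}\big)\le c^2\|x\|^2/\lambda^2\qquad\text{for all }x\text{ and all }\lambda>0.
\]
\end{theorem}

\end{document}
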